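\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CPb{\overline{\mathbb{CP}}{}^{2}}

\begin{document}

\title{Exotic Stein fillings from two $2$-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a $4$-manifold $X$ obtained from a Stein domain by attaching two $2$-handles, we describe a procedure $X\mapsto X_n$ which reattaches these two handles along Legendrian links. It produces infinitely many homeomorphic, pairwise nondiffeomorphic Stein fillings of one contact structure on a hyperbolic $3$-manifold, all with the homotopy type and the intersection form of $X$. So every $2$-handlebody with at least two $2$-handles can be traded for such a family without using any extra handle. In particular, every integral symmetric form of rank $m\geq 2$ is realized by such a family of traces of $m$-component Legendrian links. We also deduce that every Stein domain contains such a family of strictly pseudoconvex subdomains, homotopy equivalent to it. For the ball this gives contractible examples in $\C^2$ with hyperbolic boundary.
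\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $W$ be a compact $4$-manifold and $T\subset\partial W$ a torus. Rotating the tori of a collar $T\times[0,1]$ parallel to a fixed circle, through an angle which grows from $0$ to $2\pi$, defines a diffeomorphism $f$ of $\partial W$, called a {\it torus twist}. When $W$ lies in a larger manifold, regluing it by $f^n$ is a log transform of multiplicity one. Akbulut \cite{a} used log transforms to find infinitely many simply connected Stein domains with $b_2=3$ which are exotic relative to their boundaries. Absolutely exotic examples with $b_2=2$ are given in \cite{ay2} and \cite{a}.

Call an infinite set of Stein domains an {\it exotic family} if its members fill the same contact $3$-manifold, are homeomorphic to each other, and are pairwise nondiffeomorphic (with no condition on boundary values or orientations). We show that, once two $2$-handles are present, neither the homotopy type, nor the intersection form, nor the number of handles is an obstruction to such a family. Any two $2$-handles attached to a Stein domain can be reattached so as to give an exotic family with hyperbolic boundary (Theorem~\ref{main}). Earlier results are compared with this in Section~\ref{exotic}. The case of a single $2$-handle, which we do not settle, is discussed in Section~\ref{epi}.

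We start from Gompf's twist $f$ on the thickened figure-eight knot exterior $W$ \cite{g3}. Akbulut, Akhmedov, Park and Y\i ld\i z \cite{aapy} showed that this twist can be realized by a contactomorphism. We attach a $2$-handle along the images $L_n$ of a Legendrian knot $L$ under contact representatives of $f^n$. Unless $L$ crosses the twisting torus, the results are all diffeomorphic. If it does cross, then $L_n$ becomes more and more complicated. The main point is to choose the representatives so that every $L_n$ still cancels the same Stein $1$-handle. This leaves enough freedom in $L$ to make the boundary hyperbolic at no cost in handles. The use of a hyperbolic boundary to pass from relative to absolute exoticness comes from \cite{ar}; it is combined with embeddings into blown up elliptic surfaces in \cite{n}.

Manifolds are oriented, and Stein domains are compact, connected and of real dimension $4$. We work with Weinstein structures, and use the following facts from \cite[Chapters 9--13]{ce}. Every Weinstein domain is homotopic to a Stein domain, and a Weinstein homotopy does not change the contact boundary. Without changing the Liouville field, the critical values can be put in any order for which no trajectory runs from a later critical point to an earlier one. Two consecutive critical points, of indices $k-1$ and $k$, which are joined by a single transverse trajectory can be canceled by a Weinstein homotopy.

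\section{The operation $L\mapsto L_n$}\label{twist}

Let $P$ be the exterior of the figure-eight knot, and $x:P\to\R/2\pi\Z$ its fibration, whose fiber $\Sigma$ is a punctured torus. We take the monodromy $\varphi$ to be the identity near $\partial\Sigma$, so that $\partial P=\partial\Sigma\times S^1$, where the first factor is the longitude and the second is the meridian. Let $y$ be the second coordinate of $P\times\R$, and let
$$W=P\times[-3,3],$$
with its corners rounded within $|y|>2$. Let $f$ be the twist of $\partial W$ along $\partial P\times\{0\}$, parallel to the longitude. We first put a Weinstein structure on $W$. It is a variant of the one in \cite[Proposition 3.1]{aapy}; we give the details because we need to know its trajectories.

Choose a Weinstein structure on $\Sigma$, with form $\eta_0$, Liouville field $\zeta_0$ and function $\rho_0$, which has one source and two saddles. We arrange that the stable manifolds of the saddles close up to smooth circles $a_0,b_0$ crossing at the source (attach two bands to a disk with the radial field, at the ends of two diameters). Trivialize $P$ over the complement of $I_0=[\pi/3,2\pi/3]$, and put $\eta=\eta_0$ there. Over $I_0$ let $\eta=\eta_x$ be a path of convex combinations from $\eta_0$ to $\varphi^*\eta_0$, constant near its ends. This defines a $1$-form $\eta$ on $P$, which is a Liouville form on each fiber and equals $\eta_0$ near $\partial P$.

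Let $\chi:\R\to[0,1]$ be supported in $(-1,1)$ and equal to $1$ near $0$. On $S^1\times\R$ the form $\beta=y\,dx-\frac12 d(y\chi(y)\sin x)$ has Liouville field
$$\zeta_\beta=u\,\partial_x+w\,\partial_y,\qquad u=\tfrac12(y\chi)'\sin x,\qquad w=y\,(1-\tfrac12\chi\cos x).$$
Its zeros are a source at $(0,0)$ and a saddle at $(\pi,0)$, and it is gradient-like for $\psi=y^2-\kappa\cos x$ when $\kappa>0$ is small. For $\epsilon>0$ the form $\lambda=\epsilon\eta+\beta$ is a Liouville form on $P\times\R$. Writing $\dot\eta=\partial\eta_x/\partial x$, its Liouville field is
$$\zeta=v+u\,\partial_x+\big(w+\epsilon\dot\eta(v)\big)\partial_y ,$$
where $v$ is the vector field tangent to the fibers with $\iota_v d_\Sigma\eta_x=\eta_x-u\dot\eta$. Note that $v$ does not depend on $\epsilon$, and that $\zeta=\zeta_0+\zeta_\beta$ both for $x\notin I_0$ and near $\partial P\times\R$. Fix $\epsilon$ so small that $d\psi(\zeta)>0$ over $I_0\times[-3,3]$, and that
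\begin{equation}\label{flow}
dx(\zeta)=0,\qquad y\,dy(\zeta)\geq y^2/2\qquad\text{for }|y|\geq1 .
\end{equation}
Extend $\rho_0$ over $I_0$ to a function $\rho$ on $P$. On $W$ the field $\zeta$ is gradient-like for $\psi$ plus a small positive multiple of $\rho$, and it points out of $\partial W$. After adjusting this function in a collar of $\partial W$, we have a Weinstein domain with six critical points:
$$\begin{array}{ll}
\text{over }(0,0): & o\ \text{ of index }0,\quad p_a,\,p_b\ \text{ of index }1;\\
\text{over }(\pi,0): & p\ \text{ of index }1,\quad r_a,\,r_b\ \text{ of index }2.
\end{array}$$

The hypersurface $\{x=\pi\}$ is invariant, and the flow on it is a product. It contains the unstable manifolds of $p,r_a,r_b$, the first of them as an open subset. It meets $\partial W$ in a closed genus two surface $F$. Pick a point $\theta_0\in\partial\Sigma$ in the unstable manifold of the source. The meridian $\mu=\{\theta_0\}\times S^1\times\{0\}$ is Legendrian. It crosses $F$ transversely at a single point $z$, which lies in the unstable manifold of $p$.

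Let $\Sigma'$ be $\Sigma$ with a thin collar removed along the flow of $\zeta_0$, and consider the genus two handlebody
$$U=\Sigma'\times[-\delta,\delta]\times\{3\}\subset\partial W .$$
Here $\delta>0$ is so small that the backward $\zeta_\beta$-orbits of $[-\delta,\delta]\times\{3\}$ avoid $I_0$ and tend to the source. The contact form on $U$ is $\epsilon\eta_0+3\,dx$, so
$$a=a_0\times\{-\delta/2\}\times\{3\},\qquad b=b_0\times\{\delta/2\}\times\{3\}$$
are disjoint Legendrian knots. The knot $a$ crosses the unstable manifold of $p_a$ transversely once, and otherwise lies in that of $o$. The same holds for $b$ and $p_b$. Let $B\subset \operatorname{int}U$ be the product of a small disk about the source of $\Sigma$ with $[-3\delta/4,3\delta/4]\times\{3\}$. This ball lies in the unstable manifold of $o$, it meets $a\cup b$ in a trivial two-string tangle, and $U$ is a regular neighborhood of $B\cup a\cup b$.

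Call a Legendrian knot $L\subset\partial W-U$ {\it admissible} if it is homotopic to $\mu$ in $\partial W$, meets $F$ only at $z$, and coincides with $\mu$ near $z$.

\begin{Lem}\label{contact}
Let $L$ be admissible and $n\in\Z$. There is a contactomorphism $f_n$ of $\partial W$, smoothly isotopic to $f^n$ and equal to the identity on $U$, such that $L_n=f_n(L)$ is admissible. We can take $f_0$ to be the identity.
\end{Lem}

\begin{proof}
Let $\theta\in\R/\ell\Z$ be a coordinate on $\partial\Sigma$ with $d\theta=\epsilon\eta_0|_{\partial\Sigma}$. The hypersurface $\mathcal T=\partial P\times(1,\infty)$ is transverse to $\zeta$, and has contact form $d\theta+y\,dx$. By \eqref{flow}, the backward orbit of each point of $\mathcal T$ meets $\partial W$. This gives a contact immersion $\iota:\mathcal T\to\partial W\cap\{y>1\}$ which preserves $x$. It is injective, since a forward orbit leaves $P\times\R$ as soon as it reaches $\mathcal T$. Its image misses the graph $G=(a_0\cup b_0)\times\{0\}\times\{3\}$, whose forward orbits never reach $\mathcal T$.

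On the compact set $L\cap\{y\geq1\}$, the distance from $x$ to $\pi$ is bounded below by some $c>0$. Since $(1,\infty)$ has infinite length, it carries a compactly supported function $k$ with
$$|k|<c,\qquad \int_1^\infty k=n\ell .$$
Put $h(y)=\int_1^y k-y\,k(y)$, and
$$g(\theta,x,y)=\big(\theta+h(y),\,x+k(y),\,y\big).$$
As $h'+yk'=0$, the map $g$ preserves $d\theta+y\,dx$. As $h=0$ near $y=1$ and $h=n\ell$ for large $y$, it has compact support. So by using $\iota$ we can view $g$ as a contactomorphism of $\partial W$, which is the identity near $G$ and near $z$. Scaling $k$ to zero, with $h$ kept fixed, shows that $g$ is smoothly isotopic to $f^n$ (this fixes our sign convention for $f$). Since $g$ changes $x$ by less than $c$, the knot $g(L)$ meets $F$ only at $z$.

It remains to enlarge the fixed set to $U$. Near $U$, the field $\zeta_0+x\,\partial_x$ is a contact vector field, whose backward flow preserves $U$ and shrinks it towards $G$. Cut off its contact Hamiltonian so that it is supported in a neighborhood of $U$ disjoint from $L\cup F$. Flowing backwards for a long time gives a contactomorphism $\sigma$, isotopic to the identity and equal to it near $L\cup F$, such that $g$ is the identity on $\sigma(U)$. Let $f_n=\sigma^{-1}g\sigma$. This is the identity on $U$, and $f_n(L)=\sigma^{-1}g(L)$ agrees with $g(L)$ near $F$. Finally, $f_n(L)$ is homotopic to $f^n(\mu)$, hence to $\mu$.
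\end{proof}

Now let $V$ be any Stein domain. Form $W\natural V$ by attaching a Weinstein $1$-handle with one foot in $\operatorname{int}B-(a\cup b)$ and the other in $\partial V$. In the boundary, this replaces $B$ by a punctured copy $B'$ of $\partial V$. Any two-string tangle $\tau\subset B'$, whose strings have the same endpoints as $a\cap B$ and $b\cap B$, completes $a-B$ and $b-B$ to knots $a'$ and $b'$.

\begin{Lem}\label{cancel}
Suppose that $a'\cup b'$ is Legendrian and $L$ is admissible. Attach Weinstein $2$-handles to $W\natural V$ along $a'$, $b'$ and $L$. The result is Weinstein homotopic to $V$ with two $2$-handles attached along a Legendrian link.
\end{Lem}

\begin{proof}
Let $e$ be the critical point of the connecting $1$-handle, and $q_a,q_b,q$ those of the three $2$-handles. List the critical points of $V$ first, and then the others in the order
$$(o,e),\quad (p_a,q_a),\quad (p_b,q_b),\quad (p,q),\quad r_a,\ r_b .$$
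The trajectories ending at $e$ come from $o$ and from $V$. Those ending at $p_a$ or $p_b$ come from $o$. Those ending at $q_a$ pass through $a'$, so they come from $V$, $o$, $e$ or $p_a$; similarly for $q_b$. Those ending at $p,q,r_a,r_b$ come from critical points of $W$. No trajectory runs from $r_a$ or $r_b$ to another critical point, because the attaching link meets $F$ only at $z$. So we can put the critical values in the listed order. Each of the four pairs in parentheses is joined by exactly one trajectory, which is transverse; for $(p,q)$ it is the one through $z$. After canceling these pairs, only $r_a$ and $r_b$ are left above $V$.
\end{proof}

\section{The operation $X\mapsto X_n$}\label{construction}

Let $X$ be obtained from a Stein domain $V$ by attaching $2$-handles along an arbitrary framed link $K_1\cup K_2\subset\partial V$. We will choose $L$, $a'$ and $b'$ in four steps.

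Recall from \cite{m} that a compact connected orientable $3$-manifold, other than a ball, is {\it excellent} if it is irreducible and boundary irreducible, contains a two-sided proper incompressible surface, and all of its proper incompressible surfaces of Euler characteristic zero are boundary parallel. We use the following results.
\begin{itemize}
\item[(H1)] In a compact connected orientable $3$-manifold, a nonempty compact proper $1$-manifold which meets each boundary sphere at least twice is homotopic, rel endpoints, to one with excellent exterior \cite[Theorem 1.1]{m}.
\item[(H2)] Suppose that a compact connected $3$-manifold is cut into excellent pieces by a proper two-sided surface $S$. If each component of $S$ has negative Euler characteristic, and the curves of $\partial S$ are essential in the boundaries of the pieces, then the manifold is excellent \cite[Lemma 2.1]{m}.
\item[(H3)] If an excellent manifold is bounded by a torus, then its interior and all but finitely many of its Dehn fillings are hyperbolic \cite{th}.
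\end{itemize}

\medskip
\noindent{\bf Step 1: The knot $L$.} Cut $\partial W-\operatorname{int}U$ along $F$, and apply (H1) to the arc which comes from $\mu$. Closing up the new arc gives a knot $L$, homotopic to $\mu$, which crosses $F$ only at $z$. By (H2), applied to the once punctured surface $F$, the exterior $E_0$ of $L$ in $\partial W-\operatorname{int}U$ is excellent. By Legendrian approximation we can assume that $L$ is admissible. Stabilizing $L$ away from $F\cup U$ keeps these properties, so we are free to make the framing of its $2$-handle as negative as we like.

\medskip
\noindent{\bf Step 2: Disks in an elliptic surface.} Let $T_1$ be a regular fiber of the elliptic surface $E(2)$. Gompf \cite[Section 2]{g3} imbeds his cork $C(1,1;-1)$, which is $W$ with a $2$-handle attached along a meridian, in the union of a neighborhood of $T_1$ and three $2$-handles attached along vanishing cycles. He shows that regluing by $f^n$ amounts to a modification inside this neighborhood of $T_1$, namely the knot surgery along $T_1$ with the twist knot whose Alexander polynomial is
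\begin{equation}\label{alex}
\Delta_n(t)=1\pm n\,(t-2+t^{-1}).
\end{equation}
The sign depends only on conventions. By reflecting $y$ if necessary, we assume that $W\subset E(2)$ preserves orientation. Fix a second regular fiber $T_2$, which misses this neighborhood and the three $2$-handles.

Since $\partial W$ is the double of $P$, its fundamental group is normally generated by the meridian. So $a$, $b$ and $L$ bound generically immersed disks in $E(2)-\operatorname{int}W$, which lie near the cork and hence miss $T_2$. Blowing up a double point, of either sign, separates its two sheets. So after blowups the disks are disjoint and imbedded. Each further blowup at a point of a disk lowers by one the framing which it induces on its boundary. The knots $a$ and $b$ are null-homologous in $P\times\{3\}$, and we measure their framings from the Seifert framings. We conclude that there is an integer $N$ with the following property.
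\begin{itemize}
\item[$(*)$] Let $W^+$ be $W$ with $2$-handles attached along $a$ and $b$ with framing $-N$, and along $L$ with any sufficiently negative framing. Then the imbedding of $W$ extends to an imbedding of $W^+$ in a blowup of $E(2)-T_2$ at points outside of $W$.
\end{itemize}

\medskip
\noindent{\bf Step 3: The knots $a'$ and $b'$.} Push the trivial tangle $(a\cup b)\cap B$ to two disjoint arcs in $\partial B$. These arcs close up any tangle $\tau\subset B'$, as above, to a link $K_1'\cup K_2'$ in $\partial V$. Then $a'\cup b'$ is obtained from the split union of $a\cup b$ and $K_1'\cup K_2'$ by two band sums across the sphere $\partial B'$. By using the Seifert framings of $a$ and $b$, we identify the framings of $a',b'$ with those of $K_1',K_2'$.

\begin{Lem}\label{tangle}
The tangle $\tau$ and the framings can be chosen so that:
\begin{itemize}
\item[(1)] The exterior $E(\tau)$ of $\tau$ in $B'$ is excellent, and $K_i'$ is homotopic to $K_i$ in $\partial V$.
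\item[(2)] The link $a'\cup b'$ is Legendrian, and its framings are one less than the contact framings.
\item[(3)] Attaching $2$-handles to $V$ along $K_1'\cup K_2'$, with both framings increased by $N$, gives a manifold $V^+$ which admits a Stein structure.
\item[(4)] If $C$ is $W$ with a $2$-handle attached along any admissible knot, then $C$ is contractible. The manifold obtained from $C\natural V$ by attaching $2$-handles along $a'\cup b'$ is homotopy equivalent to $X$, by a map which is the identity on $V$ and preserves the intersection forms.
\end{itemize}
\end{Lem}

\begin{proof}
Start with a tangle whose closure is $K_1\cup K_2$. Choose a ball $B_1\subset\operatorname{int}B'$ which meets each string in two arcs, and apply (H1) both in $B_1$ and in $B'-\operatorname{int}B_1$. By (H2), applied to the eight times punctured sphere $\partial B_1$, the new tangle satisfies (1). It still does after we insert any pure braid in a collar of $\partial B_1$, since this changes only the gluing map between the two excellent pieces. We will get the other properties by inserting such braids.

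The manifold $C$ is contractible, since the meridian normally generates $\pi_1(P)$ and $P$ is a homology circle. So (1) gives a homotopy equivalence as in (4), and we only need to compare the intersection forms. Let $e_{ij}$ be the intersection numbers in $\partial V\times[0,1]$ of the traces of the homotopies from $K_i$ to $K_i'$, taken relative to the framings when $i=j$. Let $\alpha,\gamma\in H_2(X)$ run over the $i$-th handle with multiplicities $\alpha_i,\gamma_i$. The corresponding cycles in the new manifold are obtained by inserting these traces, together with Seifert surfaces of $a$ and $b$ pushed into $W$. So their intersection number is
$$\alpha\cdot\gamma+\sum_{i,j}e_{ij}\,\alpha_i\gamma_j+\operatorname{lk}(a,b)\,(\alpha_1\gamma_2+\alpha_2\gamma_1).$$
A full twist between strands of different strings changes $e_{12}=e_{21}$ by $\pm1$, with either sign available. So we can arrange that $e_{12}=-\operatorname{lk}(a,b)$. We then choose the framings for which $e_{11}=e_{22}=0$, and call them the {\it preferred} framings. This gives (4).

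Each string enters $B_1$ twice, so it has two coherently oriented strands in the collar. Insert $j$ positive full twists in each of these two pairs of strands, and again use the preferred framings. This keeps (1) and (4). Before twisting, we can make $a'\cup b'$ Legendrian by an isotopy in $B'$, in such a way that each pair of strands appears in a Darboux ball as two parallel horizontal segments of a front. The twisting then adds $2j$ positive crossings to the front of each component, and no cusps. So it increases the contact framings, measured from the preferred framings, by $2j$. The same argument applies to a Legendrian realization of $K_1'\cup K_2'$ in $\partial V$. For large $j$, stabilizations (inside $B'$ for $a'\cup b'$) make this difference equal to $1$ for $a',b'$, and equal to $N+1$ for $K_1',K_2'$. This gives (2) and (3).
\end{proof}

\medskip
\noindent{\bf Step 4: The framing of $L$.} Let $Q$ be the result of the surgery on $a'\cup b'\subset\partial(W\natural V)$. The sphere $\partial B'$ cuts the exterior of $a'\cup b'\cup L$ into $E(\tau)$ and a copy of $E_0$. It cuts the boundary torus of each of $a',b'$ along two meridians, into two annuli. Since the surgery is integral, these meridians are longitudes of the surgery solid torus, which is therefore a product region between the two annuli. Hence the exterior of $L$ in $Q$ is the union of $E_0$ and $E(\tau)$ along a closed genus two surface. By (H2) it is excellent. By (H3), we can stabilize $L$ so many times that $(*)$ applies to its Weinstein framing, and that the Legendrian surgery on $a'\cup b'\cup L$ is a hyperbolic manifold. Call this contact manifold $(Y,\xi)$.

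\medskip
Finally, apply Lemma~\ref{contact} to this knot $L$, and define
$$X_n=(W\natural V)\cup\big(\text{Weinstein $2$-handles along } a',\ b',\ L_n\big),\qquad n\in\Z .$$

\section{Exotic families with prescribed handles}\label{exotic}

The first simply connected exotic families, with large $b_2$, were found in \cite{aems}. After the examples with $b_2=2$ of \cite{ay2} and \cite{a}, Yasui \cite{y} realized a large class of intersection forms, each containing a special direct summand. Nakamura \cite{n} reached $b_2=1$ with Stein $0$-traces of knots. Teng \cite{te} put a Stein structure on Gompf's cork, and contractible exotic families were recently constructed in \cite[Theorem 3.2]{aapy}. There, absolute exoticness is achieved by gluing on a cobordism in the manner of \cite{ar}, which adds $1$- and $2$-handles and makes the boundary toroidal. In another direction, Akbulut and Yasui \cite{ay1} showed that the fundamental group, homology and intersection form of any $2$-handlebody with $b_2\geq1$ are shared by arbitrarily large finite sets of exotic Stein domains, again at the cost of extra handles. The manifolds $X_n$ give infinite families with no extra handles.

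\begin{Thm}\label{main}
Let $V$ be a Stein domain, and let $X$ be obtained from $V$ by attaching two $2$-handles along any framed link. Then there is an exotic family with hyperbolic boundary, each member of which is obtained from $V$ by attaching two Stein $2$-handles. Each member is homotopy equivalent to $X$, by a map which is the identity on $V$ and preserves the intersection forms.
\end{Thm}

\begin{proof}
By Lemmas~\ref{contact}, \ref{cancel} and \ref{tangle}, each $X_n$ has the required handles, homotopy type and intersection form. Since $f_n$ is the identity on $U$, it extends by the identity to a contactomorphism of $\partial(W\natural V)$, taking $a'\cup b'\cup L$ to $a'\cup b'\cup L_n$. This identifies the contact boundary of $X_n$ with $(Y,\xi)$. It also shows that, relative to $Y$, the smooth manifold $X_n$ is obtained from $X_0$ by regluing $W$ by $f_n$, or equivalently by $f^n$.

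Let $C_n$ be the contractible manifold obtained from $W$ by attaching the handle along $L_n$. The map $f_n$ induces a diffeomorphism $\partial C_0\to\partial C_n$ which is the identity on $U$. By Freedman \cite{f} it extends to a homeomorphism $C_0\to C_n$, and then by the identity to a homeomorphism $X_0\to X_n$.

It remains to show that each diffeomorphism type occurs only finitely often among the $X_n$. For this we imbed $X_0$ in a closed manifold. By \cite[Theorem 1.13]{emm}, every closed connected contact $3$-manifold has a simply connected symplectic cap, which contains a symplectic torus of square zero with simply connected complement. Cap off the Stein domain $V^+$ in this way. Let $Z$ be the symplectic sum \cite{g1} of the result with $E(2)$, along this torus and $T_2$. The group $\pi_1(E(2)-T_1-T_2)$ is generated by a meridian of $T_2$, so $Z-T_1$ and $Z$ are simply connected. Also $b_2^+(Z)>1$, and $T_1$ is homologically essential and lies in a cusp neighborhood. By \cite{ta}, the Seiberg--Witten invariant $SW_Z\in\Z[H_2(Z)]$ is nonzero.

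Let $Z_n$ be obtained from $Z$ by regluing $W$ by $f^n$. By Step 2 it is a knot surgery along $T_1$. So by \cite{fs2} and \eqref{alex}, with $t$ the group element $2[T_1]$,
$$SW_{Z_n}=SW_Z\cdot\Delta_n(t)=SW_Z\pm n\,SW_Z\cdot(t-2+t^{-1}).$$
Since $\Z[H_2(Z)]$ has no zero divisors, the largest absolute value of a coefficient of $SW_{Z_n}$ tends to infinity with $|n|$. By the blowup formula \cite{fs1}, the same holds for $Z_n\#\,s\CPb$, for any fixed $s$. So each oriented diffeomorphism type occurs only finitely often among these closed manifolds.

By $(*)$, for some $s$ the manifold $Z\#\,s\CPb$ contains disjoint copies of $W^+$ and $V^+$. Joining them along an arc, it contains $W^+\natural V^+$. In this handlebody slide $K_1'$ over $a$, and $K_2'$ over $b$, along the bands of Step 3. The framing changes $N$ and $-N$ cancel, and we get $a'$ and $b'$ with their preferred framings. Discarding the handles along $a$ and $b$ leaves $X_0$. So the imbedding of $W$ extends to $X_0\subset Z\#\,s\CPb$. If $R$ is the closure of its complement, then
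\begin{equation}\label{glue}
X_n\cup_Y R\cong Z_n\#\,s\CPb\qquad\text{for all }n .
\end{equation}

Suppose that infinitely many $X_n$ were diffeomorphic to one of them. Since $Y$ is hyperbolic, $\pi_0\operatorname{Diff}(Y)$ is finite \cite{gmt}, so infinitely many of these diffeomorphisms would have isotopic restrictions to $Y$. Then infinitely many $X_n$ would be diffeomorphic to each other by maps which are the identity on $Y$. By \eqref{glue}, infinitely many of the $Z_n\#\,s\CPb$ would have the same oriented diffeomorphism type, a contradiction. Choosing one $X_n$ from each diffeomorphism type gives the family.
\end{proof}

\begin{Cor}\label{handles}
Let $X$ be built from $B^4$ by attaching $k\geq0$ $1$-handles and $m\geq2$ $2$-handles. There is an exotic family with hyperbolic boundary, whose members have the homotopy type and the intersection form of $X$, and are Stein handlebodies on $B^4$ with exactly $k$ $1$-handles and $m$ $2$-handles. In particular, every integral symmetric bilinear form on $\Z^m$, $m\geq2$, is the intersection form of an exotic family of traces of $m$-component Legendrian links in $S^3$.
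\end{Cor}

\begin{proof}
Tying a local knot in an attaching circle, with the Seifert framing on the new summand, changes neither the homotopy type nor the intersection form. A Legendrian connected sum with the right-handed trefoil with $tb=1$ raises the contact framing by $2$. So after such sums and stabilizations, we can assume that the union $V$ of all but the last two $2$-handles is a Stein handlebody. Now apply Theorem~\ref{main}. The two new attaching circles can be moved off the other $2$-handles by a Legendrian isotopy. For the last statement, take $X$ to be the trace of a framed link with the given linking matrix.
\end{proof}

The form here may be definite or degenerate, and clearly no handlebody with this form has fewer handles. Next we apply the theorem to a pair of canceling handles.

\begin{Cor}\label{sub}
Every Stein domain $X$ contains strictly pseudoconvex Stein subdomains which form an exotic family with hyperbolic boundary, and whose inclusions into $X$ are homotopy equivalences. In particular, there is an exotic family of contractible domains in $\C^2$, each with two $1$-handles and two $2$-handles, whose boundary is a hyperbolic homology sphere.
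\end{Cor}

\begin{proof}
Let $V$ be $X$ with two Stein $1$-handles attached, and let $K_1,K_2$ be circles which cancel them. The resulting $X_n$ contain $X$ as a Weinstein subdomain and as a deformation retract. Write $X_n=X\cup H$, where $H$ is a cobordism from $\partial X$ to $Y$.

We show that $H$ is invertible by Mazur's argument (compare \cite[Lemma 2.3]{aapy}), using the fact that homotopic links in a $4$-manifold are isotopic. The figure-eight knot is a two-bridge knot, so $P$ has a handlebody with two $1$-handles, both meridians, and one $2$-handle. In $C_n\times[0,1]$ the handle along $L_n$ cancels one of the $1$-handles. The remaining attaching circle then generates $\pi_1(S^1\times S^3)$, so $C_n\times[0,1]\cong B^5$. Hence in $H\times[0,1]$ the summand $C_n\times[0,1]$ disappears, and the circles $a',b'$ become isotopic to $K_1,K_2$, so they cancel the two new $1$-handles of $V$. Thus $H\times[0,1]$ is a collar on $\partial X\times[0,1]$, and $H\cup_Y(-H)\cong\partial X\times[0,1]$.

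This gives an imbedding $X_n\subset X\cup H\cup(-H)\cong X$, whose restriction to $X$ is isotopic to the identity. So it is a homotopy equivalence, and the complex structure which it induces on $X_n$ is homotopic to an almost complex structure compatible with the Weinstein structure of $X_n$. Under this hypothesis, the ambient Stein existence theorem \cite[Section 13.2]{ce} (see also \cite{g2}) isotopes $X_n$ into itself, onto a Stein subdomain whose Weinstein structure is homotopic to the given one. Its contact boundary is therefore $(Y,\xi)$. For the last statement take $X=B^4$.
\end{proof}

\section{Epilogue}\label{epi}

One would like to have Corollary~\ref{handles} for every $m\geq1$. It fails for $m=0$, since then the number of handles determines the manifold. For $m=1$, the case of the $0$-traces of knots is Nakamura's theorem \cite{n}. We have not been able to decide the other cases with $m=1$, notably the knot traces with nonzero framing and the Mazur manifolds. By adding one canceling pair of handles, Corollary~\ref{handles} does realize their homotopy types and intersection forms, so only this one pair is in question. The two $2$-handles $r_a,r_b$ which survive in Lemma~\ref{cancel} come from the two $1$-handles of the fiber $\Sigma$, and we see no way of canceling one of them for infinitely many $n$.

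\end{document}
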